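\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Splitting random necklaces with many types of beads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X(k,t,m)$ be the least number of cuts with which $k$ thieves can share equally a uniformly random necklace that has $km$ beads of each of $t$ types. Alon, Elboim, Pach and Tardos asked whether $X(2,t,1)/t$, the normalized optimum of the random binary paint shop problem, tends to a constant, and what this constant is. We prove that the limit exists and equals the minimum number of violated edges per vertex in the $\pm1$ spin glass on a random $4$-regular graph. We deduce that it exceeds $0.2633$. The previous lower bound was about $0.227$, and simulations of the spin glass give about $0.264$.

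We also find the asymptotic number of cuts for many thieves, uniformly in the size of a share. For large $k$, every $m$, and $t\to\infty$, it is
$$
(1+o_k(1))\,kt\,\frac{\ln (m!\,e^m/m^m)}{\ln (km)}
$$
with high probability. For fixed $m$, this is attained by an algorithm whose running time is linear in $t$.
\vspace{0.2cm}

\noindent
{\bf AMS Subject classification:} 05D40, 60C05, 82B44\\
{\bf Keywords:} necklace, paint shop problem, spin glass, interpolation, second moment method
\end{abstract}

\section{Introduction}

Consider an open necklace with $km$ beads of each of $t$ types. A partition of it among $k$ thieves is \emph{fair} if each of them receives $m$ beads of every type. By a theorem of Alon~\cite{Al}, a fair partition can always be produced with at most $(k-1)t$ cuts. Alon, Elboim, Pach and Tardos~\cite{AEPT} studied the minimum number $X(k,t,m)$ of cuts when the order of the beads is uniformly random. Their most precise results are for a fixed number of types and large $m$.

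This paper deals with the opposite situation, in which $k$ and $m$ are fixed and there are many types. Accordingly, an event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$ as $t\to\infty$.
\smallskip

The basic case $k=2$, $m=1$ is known in combinatorial optimization as the \emph{binary paint shop problem}~\cite{EHO}. It is proved in~\cite{AEPT} that whp
$$
0.22\le X(2,t,1)/t\le 0.4+o(1),
$$
and improvements to about $0.227$ and $0.39$ are outlined there; see also~\cite{AH,HKO}. The authors of~\cite{AEPT} asked whether this ratio converges to a constant, and what the value of the constant is. The problem has also become a benchmark for quantum and classical heuristics~\cite{SYS}. This has led to computer-assisted upper bounds: $0.334$ by an exact computation~\cite{GSMS}, and $0.312$ by a Monte Carlo estimate~\cite{Se}.

Our main result shows that the limit exists, and identifies it. A \emph{signed graph} is a multigraph in which each edge $e$ has a sign $J_e=\pm1$. An assignment of \emph{spins} $\sigma_v=\pm1$ to the vertices \emph{violates} the edge $e=uv$ if $\sigma_u\sigma_v\ne J_e$. Let $F(G)$ be the least number of edges of $G$ violated by an assignment. Let $G_t$ be the random signed graph obtained by attaching four half-edges to each of $t$ vertices, joining them by a uniformly random perfect matching, and giving the $2t$ edges independent uniform signs. This is the $\pm1$ spin glass on the Bethe lattice of degree four~\cite{MP}, and its ground state energy is $2F(G_t)-2t$. Put $f(t)=\EE F(G_t)$.

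\begin{theo}\label{t:limit}
We have $X(2,t,1)=f(t)+O(\sqrt{t\ln t})$ whp, and the limit $c=\lim_{t\to\infty}f(t)/t$ exists. In particular, $X(2,t,1)=(c+o(1))t$ whp.
\end{theo}

It is well known that a necklace with two beads of each type can be encoded by a signed graph of maximum degree four~\cite{MS,SYS}. For a random necklace this graph is locally a tree, but that says little about the optimum: a random $4$-regular graph with all signs positive is locally a tree too, and has $F=0$. The new step in our proof is a global comparison of the signed graph of a random necklace with $G_t$. It makes the interpolation method of spin glass theory available for necklaces, and this method also gives the lower bound in the next result.

\begin{theo}\label{t:bounds}
The constant $c$ satisfies
$$
0.2633\ldots=\frac{\ln(26/21)}{\ln (9/4)}\le c\le \frac13 .
$$
\end{theo}

Essentially these bounds were suggested by Goh, Pereira dos Santos, M\"uller and Sperl~\cite{GSMS}, under the assumption that the problem behaves like the maximum cut of a random $4$-regular graph. We do not obtain a closed formula for $c$. Boettcher's simulations~\cite{Bo} put the ground state energy of the spin glass at about $-1.472$ per vertex, which corresponds to $c\approx0.264$. Thus the lower bound appears to be within $0.001$ of the truth.
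\smallskip

We next turn to many thieves. It is shown in~\cite{AEPT} that $X(k,t,1)=o(kt)$ when $t$ and $k/\log t$ tend to infinity. When the number of types is large in terms of $k$ and $m$, we determine $X(k,t,m)$ asymptotically, for all $m$ at once. Put
$$
h_m=\ln\frac{m!\,e^m}{m^m}.
$$
This sequence is increasing, $h_1=1$, and $\frac12\ln (2\pi m)\le h_m\le1+\frac12\ln m$.

\begin{theo}\label{t:many}
For every $\eps>0$ there is $k_0$ such that for all $k\ge k_0$ and all $m\ge1$, whp
$$
(1-\eps)\frac{kt\,h_m}{\ln(km)}\le X(k,t,m)\le(1+\eps)\frac{kt\,h_m}{\ln(km)} .
$$
\end{theo}

For $m=1$ the answer is about $kt/\ln k$, and for $m=k^a$ it is about $\frac{a}{2(1+a)}kt$. In particular, a random necklace with many types needs a vanishing fraction of the worst-case number of cuts, as $k\to\infty$, if and only if $m=k^{o(1)}$.

Another problem raised in~\cite{AEPT} is to find good partitions of random necklaces efficiently. For fixed $m$ and many thieves this can be done with an asymptotically optimal number of cuts.

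\begin{theo}\label{t:alg}
For every $\eps>0$ and $m\ge1$, and every sufficiently large fixed $k$, there is a randomized algorithm with expected running time $O(t)$ that always outputs a fair partition. On a random necklace with sufficiently many types, its expected number of cuts is at most $(1+\eps)kt\,h_m/\ln(km)$.
\end{theo}

Section~\ref{s:two} contains the proofs of Theorems~\ref{t:limit} and~\ref{t:bounds}. In Section~\ref{s:many} we prove Theorems~\ref{t:many} and~\ref{t:alg}; the algorithm handles bounded $m$, and a second moment argument, applied to one thief at a time, handles large $m$. Section~\ref{s:end} lists some questions that we leave open.

\section{Two thieves: Proofs of Theorems~\ref{t:limit} and~\ref{t:bounds}}\label{s:two}

Expose the $2t$ edges of $G_t$, with their signs, one at a time. By the usual switching, any two outcomes of a step can be coupled so that the final graphs differ in at most two edges, and then their values of $F$ differ by at most $2$. Azuma's inequality gives
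\begin{equation}\label{e:azuma}
\PP\big(|F(G_t)-f(t)|\ge\lambda\big)\le2e^{-\lambda^2/(16t)} .
\end{equation}

\subsection{From necklaces to signed graphs}

A \emph{marking} is a function $\chi$ from the $4t$ half-edges to $\{\pm1\}$ that takes each value twice at every vertex. Define a second random signed graph $G_t^*$ as follows. Choose a uniform marking $\chi$ and an independent uniform perfect matching $M$ of the half-edges, and give the edge $\{h,h'\}\in M$ the sign $\chi_h\chi_{h'}$. We regard both $G_t$ and $G_t^*$ as random pairs $(M,J)$.

The graph $G_t^*$ describes a necklace problem. View the two positive half-edges at $v$ as the ends of one bead of type $v$, and the two negative ones as the ends of the other bead of this type. The matching strings the $2t$ beads into closed necklaces. Call the thieves $+1$ and $-1$. Fair partitions correspond to spin assignments: the bead containing the half-edge $h$ at $v$ goes to thief $\chi_h\sigma_v$. An edge is violated exactly when it joins beads with different owners. Hence $F(G_t^*)$ is the minimum number of cuts in a fair partition of these closed necklaces.

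The signs in $G_t^*$ are dependent. The next lemma shows that, once $\chi$ is forgotten, this dependence has little effect.

\begin{lemma}\label{l:transfer}
For every set $\mathcal E$ of pairs $(M,J)$,
$$
\PP(G_t^*\in\mathcal E)\le(2t+1)\sqrt{\PP(G_t\in\mathcal E)} .
$$
\end{lemma}

\noindent{\bf Proof:}\,
A matching has $4^t$ signings, so the density of the law of $G_t^*$ with respect to that of $G_t$ is
$$
L(M,J)=4^t\,\PP_\chi(\chi\mbox{ induces the signs $J$ on }M).
$$
By the Cauchy--Schwarz inequality, it suffices to prove that $\EE L(G_t)^2\le(2t+1)^2$. For independent markings $\chi,\chi'$, averaging over $J$ gives
$$
\EE L(G_t)^2=4^t\,\PP(\chi\mbox{ and $\chi'$ induce the same signs on }M).
$$
The last event says that $M$ matches the half-edges on which $\chi\ne\chi'$ among themselves. Let $2Y$ be the number of these half-edges. Given $Y=y$, the probability of the event is
$$
\frac{(2y-1)!!\,(4t-2y-1)!!}{(4t-1)!!}=\binom{2t}{y}\Big/\binom{4t}{2y}\le\binom{2t}{y}^{-1}.
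$$
The vertices contribute independently to $Y$, each contributing $0,1,2$ with probabilities $\frac16,\frac46,\frac16$. For $x>0$ we have $(1+4x+x^2)/6\le(1+x)^2/4$, and therefore
$$
\PP(Y=y)\le x^{-y}\,\EE x^Y\le4^{-t}x^{-y}(1+x)^{2t}.
$$
For $0<y<2t$ take $x=y/(2t-y)$. Then $\binom{2t}{y}x^y$ is the largest term in the expansion of $(1+x)^{2t}$, so
$$
\PP(Y=y)\le(2t+1)4^{-t}\binom{2t}{y}.
$$
This also holds for $y=0$ and $y=2t$, where the probability is $6^{-t}$. Summing over the $2t+1$ values of $y$ proves the lemma. \hfill$\Box$
\medskip

Given $\chi$, expose $M$ by following a string of beads from one of its ends. The probability that all the beads end up in one closed necklace is
$$
\prod_{i=2}^{2t}\frac{2i-2}{2i-1}\ge\frac1{2t}.
$$
Condition on this event, choose a uniform half-edge $h$, delete the edge containing it, and read the types starting from $h$. The pairs $(M,h)$ correspond bijectively to the orderings of the beads together with an orientation of each bead. Thus we obtain a uniformly random open necklace, and its optimum $X$ satisfies $X\le F(G_t^*)\le X+1$. By Lemma~\ref{l:transfer} and~\eqref{e:azuma},
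$$
\PP\big(|X(2,t,1)-f(t)|\ge\lambda+1\big)\le2t(2t+1)\sqrt2\,e^{-\lambda^2/(32t)} .
$$
Taking $\lambda=10\sqrt{t\ln t}$ proves the first assertion of Theorem~\ref{t:limit}.

\subsection{Interpolation}

The existence of $c$ and the lower bound on it both follow from the interpolation method, developed for sparse models by Franz and Leone~\cite{FL} and by Bayati, Gamarnik and Tetali~\cite{BGT}. We follow Salez's treatment of prescribed degrees~\cite{Sa}, and include the proof of a version that covers both applications.

Fix $0<z<1$, and consider signed graphs in which some vertices are designated as \emph{pinned}. For an assignment $\tau$ of spins to the pinned vertices, let $F_\tau(G)$ be the least number of edges violated by an extension of $\tau$. With $\tau$ uniformly random, put
$$
\Psi(G)=\log_z\EE_\tau z^{F_\tau(G)} .
$$
If no vertex is pinned, then $\Psi=F$. The function $\Psi$ is additive over disjoint unions, and adding an edge increases it by an amount in $[0,1]$. Let $D(x,y)$ be the expected increase when an edge $xy$ with a uniform sign is added to $G$.

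\begin{claim}\label{c:psd}
The matrix $(D(x,y))_{x,y}$ is positive semidefinite.
\end{claim}

\noindent{\bf Proof:}\,
Let $E_J$ be the set of those $\tau$ all of whose optimal extensions satisfy $\sigma_x\sigma_y=-J$. Adding $xy$ with sign $J$ increases $F_\tau$ by one if $\tau\in E_J$, and leaves it unchanged otherwise. Let $\pi$ be the probability distribution proportional to $z^{F_\tau(G)}$. The increase in $\Psi$ is $\log_z(1-(1-z)\pi(E_J))$, so
$$
D(x,y)=\frac1{2\ln(1/z)}\sum_{r\ge1}\frac{(1-z)^r}{r}\big(\pi(E_{1})^r+\pi(E_{-1})^r\big).
$$
Take $r$ independent samples from $\pi$, and write $x\sim y$ if $\sigma_x\sigma_y$ has the same value in all optimal extensions of all the samples. Then $\pi(E_1)^r+\pi(E_{-1})^r=\PP(x\sim y)$. For fixed samples, $\sim$ is an equivalence relation, and its indicator matrix is positive semidefinite. \hfill$\Box$
\medskip

Let $H_1,H_2$ be sets of half-edges, attached to disjoint sets of vertices. Suppose that both have even size, and that $|H_1|+|H_2|=2n$. Consider a uniformly random partial matching with $a$ edges inside $H_1$, $b$ edges inside $H_2$, and $g$ \emph{crossing} edges between them, all with independent uniform signs. Let $\Phi(a,b,g)$ be the expectation of $\Psi$ for the resulting graph.

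\begin{lemma}\label{l:interp}
If $2a+g=|H_1|$ and $2b+g=|H_2|$, then
$$
\Phi(a,b,g)\le\Phi(|H_1|/2,|H_2|/2,0)+O(n^{2/3}),
$$
with an absolute implied constant.
\end{lemma}

\noindent{\bf Proof:}\,
Adding a uniformly random edge of one of the three kinds to a uniform partial matching gives a uniform partial matching with the new parameters. In particular, raising one argument of $\Phi$ by one raises its value by an amount in $[0,1]$.

Put $d=\lceil n^{2/3}\rceil+1$. Suppose that a matching with parameters $(a',b',g')$ leaves at least $d$ half-edges unmatched on each side. Let $D_{ij}$ be the average of $D$ over independent uniform choices of an unmatched half-edge in $H_i$ and one in $H_j$. Claim~\ref{c:psd} gives $D_{12}\le(D_{11}+D_{22})/2$. Requiring the two half-edges to be distinct changes $D_{ii}$ by at most $1/d$. Hence
\begin{equation}\label{e:step}
\Phi(a',b',g'+1)\le\tfrac12\Phi(a'+1,b',g')+\tfrac12\Phi(a',b'+1,g')+\tfrac1d .
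\end{equation}

Start from $(a,b,g)$ and lower $g$ by $\min(g,2d)$. This lowers $\Phi$ by at most $2d$. If crossing edges remain, replace them one by one by edges inside $H_1$ or $H_2$, choosing the side by a fair coin. The numbers of unmatched half-edges on the two sides are then $2d\pm S$, where $S$ performs a simple random walk. Stop when no crossing edge is left, or earlier if $|S|=d$. By Kolmogorov's inequality, an early stop has probability at most $n/d^2$. In that case the final value of $\Phi$ is at most $n$; otherwise it is at most $\Phi(|H_1|/2,|H_2|/2,0)$. By~\eqref{e:step}, each replacement lowers $\Phi$ by at most $1/d$ in expectation. The total error is at most $2d+n/d+n^2/d^2=O(n^{2/3})$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{t:limit}:}\,
It remains to show that $f(t)/t$ converges. Split the vertices of $G_{t_1+t_2}$ into sets of sizes $t_1$ and $t_2$, pin none of them, and condition on the number of crossing edges. Lemma~\ref{l:interp} yields
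$$
f(t_1+t_2)\le f(t_1)+f(t_2)+O\big((t_1+t_2)^{2/3}\big).
$$
By the theorem of de Bruijn and Erd\H{o}s~\cite{BE}, if a nonnegative sequence satisfies $f(t_1+t_2)\le f(t_1)+f(t_2)+\varphi(t_1+t_2)$ with $\varphi$ increasing and $\sum\varphi(t)/t^2<\infty$, then $f(t)/t$ has a finite limit. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{t:bounds}:}\,
The lower bound is a one-step replica symmetry breaking bound of the kind computed by M\'ezard and Parisi~\cite{MP}; its analogue for the maximum cut is proved in~\cite{CLMS}. Let $H_1$ consist of the half-edges of $G_t$, and let $H_2$ consist of one half-edge at each of $4t$ pinned vertices.

If all edges are crossing, the graph is a union of $t$ stars with four pinned leaves each. In a star, $F_\tau$ equals $0,1,2$ with probabilities $\frac18,\frac48,\frac38$. If no edge is crossing, the graph consists of $G_t$ and $2t$ isolated edges with pinned ends. Thus Lemma~\ref{l:interp} gives
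$$
t\log_z\frac{(1+z)(1+3z)}8\le f(t)+2t\log_z\frac{1+z}2+O(t^{2/3}).
$$
It follows that $c\ge\log_z\frac{1+3z}{2(1+z)}$, and we take $z=4/9$.

The upper bound is the Gaussian wave construction of~\cite{CGHV,Ly}, with signs inserted. Fix $r$, and place independent standard normal variables $\gamma_u$ at the vertices of $G_t$. If the ball of radius $r$ around $v$ is a tree, let $\sigma_v$ be the sign of
$$
Y_v=\sum_{u:\ {\rm dist}(u,v)\le r}3^{-{\rm dist}(u,v)/2}J(u,v)\gamma_u,
$$
where $J(u,v)$ is the product of the signs on the path from $u$ to $v$. Choose the other spins arbitrarily. The expected number of edges whose $r$-neighborhood is not a tree is $O_r(1)$. For any other edge $vw$, the variables $Y_v$ and $J_{vw}Y_w$ have variance $1+4r/3$ and covariance $2r/\sqrt3$. Their correlation tends to $\sqrt3/2$ as $r\to\infty$, so the probability that $vw$ is violated tends to $\arccos(\sqrt3/2)/\pi=1/6$. There are $2t$ edges, and hence $c\le1/3$. \hfill$\Box$

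\section{Many thieves: Proofs of Theorems~\ref{t:many} and~\ref{t:alg}}\label{s:many}

Throughout this section $0<\eps\le1/10$, $k$ is large, and
$$
n=kmt,\qquad \alpha=\frac{h_m}{\ln(km)},\qquad\mbox{so that}\qquad \frac1{2\ln k}\le\alpha\le1 .
$$
The notation $o(\cdot)$ refers to $t\to\infty$ with all other parameters fixed.

The random necklace can be generated by placing the beads independently and uniformly in a real interval. Moving one bead changes the optimum by at most $2$, because the bead can be cut out at its new position and given to its old owner. By the bounded differences inequality,
\begin{equation}\label{e:conc}
\PP(|X-\EE X|\ge\lambda)\le2e^{-\lambda^2/(2n)} .
\end{equation}
The same holds for beads placed in a union of intervals. In particular, for the upper bound it suffices to estimate $\EE X$.

The lower bound in Theorem~\ref{t:many} is a first moment computation, as in~\cite{AEPT}. A fixed partition of the $n$ positions into $k$ equal parts is fair with probability
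$$
\frac{((mt)!)^k\,((km)!)^t}{(m!)^{kt}\,n!}=\exp\big(-(kh_m-h_{km})t+o(t)\big).
$$
For large $k$ we have $h_{km}\le\eps kh_m/4$, whatever $m$ is. The number of partitions with at most $s=(1-\eps)\alpha kt$ cuts is at most
$$
k(ekn/s)^s\le k\,(4ekm\ln k)^s\le\exp\big((1-\eps/2)kh_mt+o(t)\big).
$$
So whp none of them is fair.

\subsection{Fixed $m$: the algorithm}

The algorithm cuts the necklace into blocks and hands them out from left to right. If we watch a single type, its beads are distributed in a uniformly random fair way. These distributions are coupled so that almost every block goes whole to one thief. The rule for choosing this thief is modeled on the likelihood encoder of information theory~\cite{SCP}.
\medskip

\noindent{\bf Proof of Theorem~\ref{t:alg}:}\,
Put $K=km$. For $0<x\le1$ and $\delta>0$ let
$$
Y_x=\frac{{\rm Bin}(m,x)}{mx},\qquad w(x)=\frac1\delta\ln\EE Y_x^{1+\delta}.
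$$
Since $\EE Y_x=1$ and $Y_x\le1/x$, we have $0\le w(x)\le\ln(1/x)$. As $\delta\to0$, dominated convergence gives
$$
\int_0^1w(x)\,dx\longrightarrow\int_0^1\EE (Y_x\ln Y_x)\,dx=\int_0^1\EE\ln\frac{1+{\rm Bin}(m-1,x)}{mx}\,dx=\frac{h_m}m .
$$
The last step uses that ${\rm Bin}(m-1,x)$ is uniform on $\{0,\dots,m-1\}$ when $x$ is uniform. Fix $\delta\le1/2$ for which the first integral is at most $(1+\eps)h_m/m$.

A bead has \emph{rank} $r$ if it is the $r$th bead of its type counted from the right. Give it the \emph{weight} $w(r/K)+1/\ln k$. For large $k$, comparing a Riemann sum with the integral shows that the total weight is at most $(1+2\eps)kh_mt$.

Divide the necklace into $T=K^3$ \emph{segments} of almost equal length. Divide each segment greedily, from the left, into \emph{blocks} of weight at most $(1-2\eps)\ln k$; a bead that is heavier than this forms a block by itself. Blocks have length at most $\ln^2k$. A block that is not last in its segment either has weight at least $(1-3\eps)\ln k$ or is followed by a bead of weight above $\eps\ln k$. Such a bead has $r/K\le ek^{-\eps}$. So the number of blocks is at most
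\begin{equation}\label{e:blocks}
\frac{(1+2\eps)kh_mt}{(1-3\eps)\ln k}+ek^{-\eps}n+T .
\end{equation}

Call a type \emph{bad} if two of its beads lie in the same segment, or if it lies on a cycle of length at most $4T$ in the bipartite incidence graph of types and blocks. The expected number of types of the first kind is at most $tK^2/T=t/K$. A cycle of length $2q$ yields $q$ disjoint pairs of positions, each pair within distance $\ln^2k$, and $q$ prescribed coincidences of types between disjoint pairs of these positions. There are $O(t^q)$ choices, each of probability $O(t^{-q})$. Hence the expected number of beads of bad types is at most $t+o(t)$. Remove these beads from their blocks and distribute them in any fair way. This costs at most two cuts per bead.

We now hand out the blocks, segment by segment. The \emph{demand} of a type is the vector $D=(D_1,\dots,D_k)$, where $D_a$ is the number of beads of this type that thief $a$ still needs. Let $\mu_r$ be the law of the color counts of $r$ balls drawn without replacement from an urn with $m$ balls of each of $k$ colors. We will arrange that, for every fixed necklace, the following holds.
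\begin{quote}
$(*)$ When a block with beads of ranks $r_1,\dots,r_q$ is reached, the demands $D^1,\dots,D^q$ of their types are independent, and $D^i$ has law $\mu_{r_i}$.
\end{quote}
For such a block define
$$
\Lambda_a=\prod_{i=1}^q\frac{kD^i_a}{r_i},\qquad Z=\frac1k\sum_{a=1}^k\Lambda_a,\qquad \pi_a=\frac{\Lambda_a}{k\max(1,Z)} .
$$
Using fresh random bits, give the whole block to thief $a$ with probability $\pi_a$. With the remaining probability, which is $(1-Z)_+$, \emph{shatter} the block into single beads, and give the $i$th bead to thief $a$ with probability proportional to
$$
\frac{D^i_a}{r_i}-\EE(\pi_a\mid D^i).
$$
The expectation is computed under the product law in $(*)$. These numbers are nonnegative, since $\EE(\Lambda_a/k\mid D^i)=D^i_a/r_i$. Their sum over $a$ is the conditional probability of shattering given $D^i$. Therefore, given $D^i$, the $i$th bead goes to thief $a$ with probability exactly $D_a^i/r_i$. The new demand thus has law $\mu_{r_i-1}$. No thief ever gets a bead he does not need, so the final partition is fair.

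To complete the inductive proof of $(*)$, we check independence. The demand $D^i$ depends only on the random bits of blocks that can be reached from its type by a walk in the incidence graph that avoids bad types and visits earlier and earlier segments. If two types of the current block could reach a common block in this way, they would lie on a cycle of length at most $4T$, and would be bad. So the demands depend on disjoint sets of random bits.

It remains to bound the probability of shattering. If $q=1$, then $Z=1$. Otherwise the block has weight at most $(1-2\eps)\ln k$. The variable $D_a^i$ is hypergeometric, and by Hoeffding's comparison~\cite[Theorem 4]{Ho} the expectation of a convex function of it is at most that of ${\rm Bin}(m,r_i/K)$. Hence $\EE\Lambda_a=1$ and $\EE\Lambda_a^{1+\delta}\le k^{(1-2\eps)\delta}$. Put $\Lambda_a'=\min(\Lambda_a,k^{1-\eps})$ and $Z'=\frac1k\sum_a\Lambda'_a$. Then
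$$
1-\EE Z'\le k^{-(1-\eps)\delta}\,\EE\Lambda_1^{1+\delta}\le k^{-\eps\delta}.
$$
The coordinates of independent multivariate hypergeometric vectors are negatively associated~\cite{JP}, that is, increasing functions of disjoint sets of them have nonpositive covariance. This applies to the $\Lambda'_a$, and gives ${\rm Var}\,Z'\le\frac1k\EE(\Lambda_1')^2\le k^{-\eps}$. Consequently,
$$
\EE(1-Z)_+\le\EE(1-Z')_+\le k^{-\eps\delta}+k^{-\eps/2}\le2k^{-\eps\delta}.
$$

The expected number of cuts is at most~\eqref{e:blocks} plus $2k^{-\eps\delta}n+2t+o(t)$. As $m$ is fixed, this is at most $(1+10\eps)\alpha kt$ for large $k$ and $t$. For fixed $k$ and $m$, the incidence graph has bounded degrees, and all the probabilities come from a finite table of rational numbers. So the expected running time is $O(t)$. Replacing $\eps$ by $\eps/10$ finishes the proof. \hfill$\Box$

\subsection{Large $m$: the second moment method}

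Theorem~\ref{t:alg} and~\eqref{e:conc} give the upper bound of Theorem~\ref{t:many} for any bounded range of $m$. The following proposition covers the rest.

\begin{prop}\label{p:large}
If both $k$ and $m$ are sufficiently large in terms of $\eps$, then $\EE X(k,t,m)\le(1+2\eps)\alpha kt+o(t)$.
\end{prop}

We remove the shares of the thieves one after another. A share is fair with probability about $e^{-h_mt}$. Each of its intervals can be chosen in about $k$ ways, and each new cut can be adjusted in about $m$ ways. We use both freedoms, in such a manner that all points of the remaining necklace are equally likely to belong to the share. This last property is what makes the second moment subexponential.

Place the beads independently and uniformly in $[0,n]$, and put
$$
s=\frac m{\ln k},\qquad j_0=\Big\lfloor\frac k{\ln^2k}\Big\rfloor .
$$
For a finite union of intervals $U$, let $\phi_j(U)$ be the expected minimum number of cuts needed by $j$ thieves when $jm$ beads of each type are placed independently and uniformly in $U$. The components of $U$ count as already separated.

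A \emph{configuration for $j$ thieves} is a family of intervals with disjoint interiors, again called \emph{blocks}, whose union $U$ has length $(jm+o(1))t$. Each block has a \emph{model}, which is an interval obtained from $[0,n]$ by repeated halving, and its endpoints are within distance $s$ of those of its model. The lengths of the models differ by a factor of at most $2$. A common endpoint of two blocks is called a \emph{joint}, and is required to be a common endpoint of their models. If there are $B$ blocks and $R$ joints, we put
$$
b=\frac B{jt},\qquad r=\frac{2(j-1)R}{j^2t}.
$$
Note that $r\le2b$. The configuration is \emph{ready} if
\begin{equation}\label{e:ready}
b\ln k+r\ln m=(1+\eps)h_m+o(1)\qquad\mbox{and}\qquad b\le\frac{\ln k}{30}.
\end{equation}
In that case $b\ge\alpha/2$, and so
\begin{equation}\label{e:b}
b\ge\frac1{4\ln k},\qquad b\ln k\ge\frac18\min(\ln k,\ln m).
\end{equation}
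Put $\ell=m/b$. The average length of a block is $(1+o(1))\ell$, and $s\le\ell/30$. It follows that a model extended by $s$ at both ends has length at most $3\ell$, and a model shortened by $s$ at both ends has length at least $\ell/3$. We call the shortened model the \emph{core} of the block.

Define a random set $A\subseteq U$. Move every joint by an independent uniform amount in $[-s,s]$, select each of the resulting blocks independently with probability $1/j$, and let $A$ be the union of the selected blocks. Consider the length of $A$, the number of selected blocks, the number of joints with exactly one selected neighbor, and the number of joints with none. Their expectations are
$$
|U|/j,\qquad bt,\qquad rt,\qquad (1-1/j)^2R,
$$
and their variances are $O(t)$. Call $A$ \emph{typical} if all four are within $t^{2/3}$ of their expectations. This happens whp. Removing a typical $A$ takes $rt+o(t)$ cuts. After the joints between unselected blocks are moved back, it leaves a configuration for $j-1$ thieves.

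Call $A$ \emph{fair} if it contains exactly $m$ of the $jm$ beads of every type, and let $p_A$ be the probability of this event for a given $A$.

\begin{lemma}\label{l:second}
Let $k$ and $m$ be large in terms of $\eps$, let $j_0<j\le k$, and fix a ready configuration for $j$ thieves. If $A,A'$ are independent and conditioned to be typical, then
$$
\EE_{A,A'}\frac{\PP(A\mbox{ and $A'$ are fair})}{p_A\,p_{A'}}\le e^{o(t)} .
$$
\end{lemma}

\noindent{\bf Proof:}\,
Put $\delta=\eps/28$. Take $jm$ independent pairs $(\xi_i,\xi_i')$ of Bernoulli$(1/j)$ variables with correlation $\rho$, let $S=\sum\xi_i$ and $S'=\sum\xi'_i$, and define
$$
\Gamma(\rho)=\frac{\PP(S=S'=m)}{\PP(S=m)^2}.
$$
Different types are independent. So the ratio in the lemma is $(\Gamma(\rho)+o(1))^t$, uniformly over typical pairs, where
$$
y=\frac{|A\cap A'|}{|A|},\qquad\rho=\frac{jy-1}{j-1}.
$$

We first estimate $\Gamma$. We have $\PP(S=m)=\exp(h_{jm}-h_{(j-1)m}-h_m)\ge1/(e\sqrt m)$. Suppose that $\rho\ge0$, and condition on values of the $\xi_i$ with $S=m$. The indices with $\xi_i=0$ contribute to $S'$ an independent binomial variable of variance at least $m(1-\rho)/4$. The atoms of a binomial variable of variance $v$ are $O((1+v)^{-1/2})$. Hence, for an absolute constant $C\ge2$,
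\begin{equation}\label{e:G1}
\Gamma(\rho)\le C(1-\rho+1/m)^{-1/2}\qquad(0\le\rho\le1).
\end{equation}
Expanding the function ${\bf 1}\{S=m\}/\PP(S=m)$ in the $1/j$-biased Fourier basis shows that $\Gamma(\rho)=\sum_i a_i\rho^i$, with $a_i\ge0$ and $a_0=1$. Also $a_1=0$, because $\EE(\xi_i\mid S=m)=1/j$. Therefore
\begin{equation}\label{e:G2}
\Gamma(\rho)\le1+\frac{\rho^2}{(1-\delta)^2}\Gamma(1-\delta)\le\exp(4C\delta^{-1/2}\rho^2)\qquad(|\rho|\le1-\delta).
\end{equation}
Since $\rho\ge-1/(j-1)$, these two bounds cover all cases.

Fix a typical $A$. At the cost of a factor $2$, we may use the unconditioned law of $A'$ and count only typical outcomes.
\smallskip

\emph{The range $\rho\le1-\delta$.} Condition on the positions of the joints for $A'$. Then $y=\sum_i u_i\zeta_i$, where the $\zeta_i$ are independent Bernoulli$(1/j)$ variables and $u_i$ is the fraction of $A$ lying in the $i$th block. We have $\sum u_i=1$ and $\sum u_i^2\le3\ell/|A|\le4/(bt)$. The Kearns--Saul inequality (see~\cite{BK}) implies that
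$$
\EE e^{\lambda(\zeta_i-1/j)}\le e^{\lambda^2/(4\ln(j-1))}\qquad\mbox{for all real }\lambda .
$$
As $j>k/\ln^2k$ and $k$ is large, it follows that $\PP(|\rho|\ge v)\le2\exp(-v^2tb\ln k/5)$ for all $v\ge0$. By~\eqref{e:b} we may assume that $b\ln k\ge40C\delta^{-1/2}$. Then $\EE\exp(4C\delta^{-1/2}t\rho^2)\le3$, and by~\eqref{e:G2} this range contributes at most $e^{o(t)}$.
\smallskip

\emph{The range $\rho>1-\delta$.} We claim that for $1/m\le x\le\delta$,
\begin{equation}\label{e:close}
\PP(A'\mbox{ is typical and }\rho\ge1-x)\le\big(k^{-(1-7\delta)b}x^r\big)^te^{o(t)} .
\end{equation}
On this event $|A\triangle A'|\le2xmt+o(t)$. If a block is selected for just one of $A,A'$, then its core lies in $A\triangle A'$. So there are at most $6xbt+o(t)$ such blocks. In particular, $A'$ selects all but $6\delta bt+o(t)$ of the blocks of $A$, which has probability at most
\begin{equation}\label{e:select}
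2^{bt}j^{-(1-6\delta)bt}e^{o(t)} .
\end{equation}
Fix a selection for $A'$ that differs from that for $A$ in at most $6xbt+o(t)$ blocks. Consider the joints with exactly one neighbor selected for $A$, at which $A'$ selects the same neighbor and not the other. Their number $q$ satisfies
$$
(r-12xb)t-o(t)\le q\le2bt+o(t).
$$
Let $\Delta_1,\dots,\Delta_q$ be the distances between their positions for $A$ and for $A'$. These are independent, $\EE e^{-\lambda\Delta_i}\le1/(\lambda s)$ for $\lambda>0$, and $\sum\Delta_i\le|A\triangle A'|$. Markov's inequality with $\lambda=b/(xm)$ bounds the probability that $\sum\Delta_i\le2xmt+o(t)$ by
$$
e^{2bt+o(t)}\Big(\frac{x\ln k}{b}\Big)^q\le e^{7bt+o(t)}(4\ln^2k)^{2bt}\,x^{rt}.
$$
Here we used~\eqref{e:b} and $x^{-12x}\le e^5$. Multiplying by~\eqref{e:select}, we get~\eqref{e:close}, since the extra factor $\exp(O(bt\ln\ln k))$ is at most $k^{\delta bt}$ for large $k$.

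Consider the numbers $x=2^{-i}\delta$, $i\ge0$, that are at least $1/m$. Assign each $\rho>1-\delta$ to the smallest of them with $1-\rho\le x$. Then $1-\rho+1/m\ge x/2$. By~\eqref{e:G1} and~\eqref{e:close}, the values assigned to $x$ contribute at most
$$
\big(2C\,x^{r-1/2}\,k^{-(1-7\delta)b}\big)^te^{o(t)} .
$$
The base is monotone in $x$, so it suffices to show that it is below $1$ at $x=1$ and at $x=1/m$. At $x=1$ this follows from~\eqref{e:b}. At $x=1/m$, by~\eqref{e:ready}, the base is at most
$$
2C\exp\big(h_m-(1-7\delta)(1+\eps)h_m+o(1)\big)\le2Ce^{-\eps h_m/2+o(1)},
$$
which is below $1$ for large $m$. The number of values of $x$ does not depend on $t$, and the lemma follows. \hfill$\Box$
\medskip

Lemma~\ref{l:second} provides a fair share with probability $e^{-o(t)}$. As in Frieze's argument for the independence number~\cite{Fr}, concentration makes this enough.

\begin{claim}\label{c:peel}
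Under the assumptions of Lemma~\ref{l:second}, there is a typical $A$ with
$$
\phi_j(U)\le rt+\phi_{j-1}(U\setminus A)+o(t).
$$
\end{claim}

\noindent{\bf Proof:}\,
Let $\phi^*$ be the supremum of $\phi_{j-1}(U\setminus A)$ over typical $A$. Call a typical $A$ \emph{good} if it is fair and the beads outside it can be shared by $j-1$ thieves with at most $\phi^*+t^{2/3}$ further cuts. Given that a fixed $A$ is fair, the other beads are independent and uniform in $U\setminus A$. By~\eqref{e:conc}, $A$ is then good with probability at least $1/2$.

Let $W=\EE_A({\bf 1}\{A\mbox{ is good}\}/p_A)$, where $A$ is conditioned to be typical. This is a function of the positions of the beads, with $\EE W\ge1/2$ and, by Lemma~\ref{l:second}, $\EE W^2\le e^{o(t)}$. Hence $\PP(W>0)\ge e^{-o(t)}$. If $W>0$, then the optimum for $U$ is at most $rt+\phi^*+o(t)$. By~\eqref{e:conc}, its expectation satisfies the same bound, with a larger $o(t)$ term. Choose $A$ with $\phi_{j-1}(U\setminus A)\ge\phi^*-1$. \hfill$\Box$
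\medskip

\noindent{\bf Proof of Proposition~\ref{p:large}:}\,
Start with the single block $[0,n]$, and do the following for $j=k,k-1,\dots,j_0+1$. As long as $b\ln k+r\ln m<(1+\eps)h_m$, take a block with a longest model and divide it at the midpoint of the model. This creates a joint, not a cut, and raises $b\ln k+r\ln m$ by $o(1)$. Then remove the set $A$ given by Claim~\ref{c:peel}.

Up to $o(t)$, the removal multiplies $B$ by $1-1/j$ and $R$ by $(1-1/j)^2$. Since $j$ drops by one, $b$ is unchanged and $r$ does not increase, up to $o(1)$. Thus the divisions always end with the first condition in~\eqref{e:ready} satisfied.

To check the second condition, put $u=(B-R)/(jt)$. Initially $u=o(1)$, and divisions do not change $u$. At all times
$$
\frac R{jt}\le\min(b,r)\le\frac{b\ln k+r\ln m}{\ln(km)}\le2\alpha .
$$
A removal raises $u$ by $R/(j^2t)+o(1)\le2\alpha/j+o(1)$. Hence, throughout the process,
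\begin{equation}\label{e:bupper}
b=u+\frac R{jt}\le2\alpha\big(1+\ln(k/j_0)\big)+o(1)\le5\alpha\ln\ln k .
\end{equation}
For large $k$ this is less than $(\ln k)/30$. In particular, the midpoints we use lie in the cores of their blocks, and every configuration to which we apply Claim~\ref{c:peel} is ready.

Let $b_j,r_j$ be the parameters just before the removal at stage $j$. The last $j_0$ thieves need at most $j_0t$ cuts, by Alon's theorem applied to the concatenation of the remaining intervals. Therefore
$$
\EE X(k,t,m)\le t\sum_jr_j+j_0t+o(t).
$$
The removals make $t\sum r_j+o(t)$ cuts in $[0,n]$. Each of the resulting intervals contains a block that was removed at some stage or remains at the end. By~\eqref{e:bupper}, at most $\alpha kt/\ln k$ blocks remain. So $\sum r_j\le\sum b_j+\alpha k/\ln k+o(1)$, and
$$
\ln(km)\sum_jr_j\le\sum_j(b_j\ln k+r_j\ln m)+\alpha k+o(1)\le(1+\eps)kh_m+\alpha k+o(1).
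$$
Finally, $j_0\le2\alpha k/\ln k$. Altogether $\EE X(k,t,m)\le(1+\eps+3/\ln k)\alpha kt+o(t)$. This proves the proposition, and with it Theorem~\ref{t:many}. \hfill$\Box$

\section{Concluding remarks and open problems}\label{s:end}

\begin{itemize}
\item
Theorem~\ref{t:limit} reduces the evaluation of $c$ to that of a ground state energy for which no closed form is known. In view of the simulations, nearly all of the gap in Theorem~\ref{t:bounds} is due to the upper bound. Can one prove that $c<0.27$?

\item
Lemma~\ref{l:transfer} applies to more than the optimum. Any property that fails for $G_t$ with probability $o(t^{-4})$ holds whp for the signed graph of a random closed necklace. This covers the performance of algorithms as well as the geometry of the near-optimal partitions. The encoding by a signed graph is special to $k=2$, $m=1$, and our proof does not give the convergence of $X(k,t,m)/t$ for other fixed values of $k$ and $m$.

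\item
In Theorem~\ref{t:many}, the number of types tends to infinity first. Some assumption of this kind is needed. For $m=1$ no interval of a fair partition may repeat a type, so by the birthday problem the formula $kt/\ln k$ fails when $t=o(\ln^2k)$. Does it hold whenever $k$ and $t/\ln^2k$ tend to infinity?

\item
The proof of Proposition~\ref{p:large} is not algorithmic. Can the number of cuts in Theorem~\ref{t:many} be attained efficiently when $m=k^a$ for a fixed $a>0$?
\end{itemize}

\end{document}
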